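\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Sharp Range for the Zeros of the Miller Basis]{The Sharp Range in Which the Zeros of the Miller Basis Lie on the Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Raveh proved that the finite zeros of the Miller basis element $q^m+O(q^{\ell+1})$ lie on the unit arc when $\ell>4.5m+9.5$. We find the best possible bound of this shape, $\ell>(1.6122\ldots)m-3.3468\ldots$, and prove it in every weight. For large weights we locate the point at which zeros leave the arc, with an error in $m$ that tends to zero. The threshold contains a logarithmic term, and it depends on the weight modulo $12$ and on the parity of $\ell-m$.
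\end{abstract}
\maketitle

\section{Introduction}
Let $k\ge4$ be even, and write
\[k=12\ell+k',\qquad k'=4a+6b,\qquad a\in\{0,1,2\},\quad b\in\{0,1\}.\]
The Miller basis of the modular forms of weight $k$ for $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ consists of the forms
\[g_{k,m}(\tau)=q^m+O(q^{\ell+1}),\qquad 0\le m\le\ell,\quad q=e(\tau)=e^{2\pi i\tau}.\]
Apart from those forced at $i$ and $\rho=e^{2\pi i/3}$, the form $g_{k,m}$ has $\ell-m$ zeros in the standard fundamental domain. We call the pair $(k,m)$ \emph{good} if all of them lie on the arc $\cA=\{e^{i\theta}:\frac\pi2\le\theta\le\frac{2\pi}3\}$.

F.~Rankin and Swinnerton-Dyer \cite{RSD} showed that the zeros of Eisenstein series lie on $\cA$, and R.~Rankin \cite{Rankin} extended their method to Poincar\'e series. Duke and Jenkins \cite{DJ} proved that $(k,0)$ is always good, and noticed that $(132,9)$ is not. Raveh \cite{Raveh} proved that $(k,m)$ is good when $\ell>4.5m+9.5$. Chiriac and Jorza \cite{CJ} widened this range to $m<0.6194\,\ell$ for sufficiently large $k$, and conjectured that the cutoff for $m/\ell$ is $0.6265\ldots$. In the other direction, Rudnick \cite{Rudnick} showed that the zeros go to infinity when $\ell-m$ is fixed. Zilka \cite{Zilka} showed that some zero leaves $\cA$ when $m<\ell$ and $m/\ell$ is close to $1$, and conjectured a cutoff of $5/8$.

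To state our results, we regard modular forms as functions of $q$ when convenient. Let $r_0=e^{-\pi\sqrt3}$, so that $e(\rho)=-r_0$, and put
\[\Psi(q)=\log\frac q{\Delta}=24\sum_{n\ge1}\frac{\sigma_1(n)}nq^n,\qquad \Psi_i=\Big(q\frac d{dq}\Big)^i\Psi .\]
Thus $\Psi_1=1-E_2$. Let $r=0.015122\ldots$ be the unique zero in $(0,1)$ of
\begin{equation}\label{f}
f(t)=\Psi_1(t)\log(t/r_0)-\Psi(t)+\Psi(-r_0),
\end{equation}
and set
\[\delta=E_2(r)=0.620255\ldots,\quad L=\log\frac r{r_0}=1.24982\ldots,\quad v=\Psi_2(r)=0.3969\ldots.\]

\begin{thm}\label{linear}
Let $\alpha=1/\delta=1.6122\ldots$ and $\beta=16-12\alpha=-3.3468\ldots$. If $0\le m\le\ell$ and
\[\ell>\alpha m+\beta,\]
then all the zeros of $g_{k,m}$ in the fundamental domain lie on $\cA$. The number of them with argument in $[\theta',\theta'']\subset[\frac\pi2,\frac{2\pi}3]$ is
\[\frac k{2\pi}(\theta''-\theta')+2m(\cos\theta''-\cos\theta')+O(1),\]
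with an absolute implied constant. The constant $\alpha$ cannot be lowered, whatever the value of $\beta$. For this $\alpha$, the constant $\beta$ cannot be lowered.
\end{thm}

In particular the zeros become uniformly distributed when $m=o(k)$, and in general they follow the density found in \cite{Zilka}. Together with Lemma~\ref{small}, the theorem shows that $(k,m)$ is good in every weight when $m\le8$. This was known for $m\le1$ \cite{DJ,Raveh}, and it is false for $m=9$.

For $\ell\ge36$ a nonlinear condition does better. Define
\begin{gather*}
A_0=\frac{3\sqrt{2\pi v}\,E_4(r)}{|E_6(r)|}=2.2414\ldots,\qquad
A_1=\Big(\frac{2\sqrt3}\pi-\delta\Big)\frac{3E_4(r)}{E_6(-r_0)}=2.5852\ldots,\\
A_2=\frac{|E_6(r)|}{E_6(-r_0)}=3.7756\ldots.
\end{gather*}

\begin{thm}\label{log}
The conclusions of Theorem~\ref{linear} about the zeros also hold whenever $\ell\ge1$, $0\le m\le \ell$ and
\[m\le\delta\ell+\frac{\log\ell}{2L}+\frac{\log A_0}L.\]
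None of the three coefficients $\delta$, $\frac1{2L}=0.4000\ldots$ and $\frac{\log A_0}L=0.645\ldots$ can be increased.
\end{thm}

Our third theorem includes the converse. Consider the Mittag-Leffler functions
\[\cE_a(Y)=a!\sum_{n\ge0}\frac{(-Y)^n}{(3n+a)!},\]
and put $Y_n=\big(\frac{2\pi}{\sqrt3}(n+\frac a3)\big)^3$ and $\mu_a=-\min_{[0,Y_2]}\cE_a$. Numerically $\mu_0=4.786\ldots$, $\mu_1=1.642\ldots$ and $\mu_2=0.765\ldots$. Define
\[m^+(k)=\delta\ell+\frac1L\log\Big(\frac{A_0A_1^aA_2^b}{a!}\,\ell^{a+1/2}\Big),\qquad m^-(k)=m^+(k)+\frac{\log\mu_a}L .\]
Thus $m^\pm(k)=\delta\ell+c\log\ell+c^\pm$, with the following rounded values.
\[\begin{array}{c|cccccc}
k'&0&4&6&8&10&14\\\hline
c&0.400&1.200&0.400&2.000&1.200&2.000\\
c^+&0.646&1.406&1.709&1.611&2.469&2.674\\
c^-&1.899&1.803&2.962&1.397&2.866&2.460
\end{array}\]

\begin{thm}\label{exact}
There are absolute constants $C$ and $k_0$ such that the following holds for $k\ge k_0$ and $0\le m<\ell$. Let $m^*=m^+(k)$ if $\ell-m+b$ is even, and $m^*=m^-(k)$ if it is odd.
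\begin{enumerate}
\item[(i)] If $m\le m^*-C(\log\ell)^2/\ell$, then $(k,m)$ is good.
\item[(ii)] If $m\ge m^*+C(\log\ell)^2/\ell$, then $(k,m)$ is not good.
\end{enumerate}
\end{thm}

We have not computed $C$ and $k_0$. The theorem leaves at most one index undecided in each large weight, and none outside a set of weights of density zero (see \S\ref{consequences}). It rules out both of the conjectured cutoffs. Zilka \cite[Conjecture~1]{Zilka} also predicted that for large $k=12\ell$, once an index fails to be good, so do all larger indices below $\ell$. This is false as well.

\begin{cor}\label{return}
For large $k$ with $3\nmid k$, the indices $m<\ell$ for which $(k,m)$ is good form an initial segment. For each of $k'=0$ and $k'=6$, there are infinitely many $k$ with an index $m<\ell-1$ such that $(k,m+1)$ is good and $(k,m)$ is not.
\end{cor}

As in \cite{RSD,DJ,Raveh}, we find zeros by counting sign changes on $\cA$. The positivity of the coefficients of $1/\Delta$ was already used in \cite{CJ}. We also use the log-concavity of the coefficients of $\Delta^{-\ell}$. It gives a remainder estimate with small constants that holds on the whole arc and in every weight.

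In \S\ref{background} we set up the formulas that we need, and in \S\ref{keysection} we prove a criterion for a pair to be good. Theorems~\ref{linear} and~\ref{log} are deduced in \S\ref{allweights}. In \S\ref{converse} we prove Theorem~\ref{exact}, the corollary and the optimality statements. All decimal constants are values of elementary functions or of explicit series.

\section{Background and Preliminaries on the Miller Basis}\label{background}
\subsection{Notation}
Since $\Psi(-r_0)=-0.103328\ldots$, the function \eqref{f} is negative on $(0,r_0]$. It increases on $(r_0,1)$, because $tf'(t)=\Psi_2(t)\log(t/r_0)$, and it changes sign between $0.015122$ and $0.015123$. So $r$ is well defined, and $f<0$ on $(0,r)$.

Throughout we write
\[D=\ell-m,\qquad x=m-\delta\ell,\qquad e^{\ell\Psi(q)}=\sum_np(n)q^n,\qquad \Phi(q)=\frac{q^m}{\Delta^\ell}=q^{-D}e^{\ell\Psi(q)}.\]
Here $p(n)$ is the number of partitions of $n$ in $24\ell$ colours, and $p(n)=0$ for $n<0$. It can be computed from $np(n)=24\ell\sum_{i\ge1}\sigma_1(i)p(n-i)$. The equation $f(r)=0$ says that
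\begin{equation}\label{balance}
\Phi(r)=e^{Lx}|\Phi(-r_0)|.
\end{equation}

\subsection{Faber Polynomials}
We have $g_{k,m}=\Delta^\ell E_{k'}F(j)$, where $E_{k'}=E_4^aE_6^b$ and $F=F_{k,m}$ is a monic real polynomial of degree $D$. The pair $(k,m)$ is good if and only if all roots of $F$ lie in $j(\cA)=[0,1728]$. Comparing $q$-expansions shows that, for $D\ge1$, the sum of the roots is
\begin{equation}\label{trace}
744D-24\ell+240a-504b .
\end{equation}

For $n\ge0$ let $f_n=q^{-n}+O(q)$ be the weakly holomorphic form of weight $k'$ with this expansion. It is unique because there are no cusp forms of weight $k'$. For the same reason
\begin{equation}\label{expansion}
g_{k,m}\Delta^{-\ell}=\sum_{n=0}^Dp(D-n)f_n .
\end{equation}
Duke and Jenkins \cite[Theorem~2]{DJ} proved that $\sum_nf_n(z)q^n=E_{k'}(z)K(q,j(z))$ for small $q$, where
\[K(q,\zeta)=\frac{E_4(q)^{2-a}E_6(q)^{1-b}}{\Delta(q)(j(q)-\zeta)} .\]
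The case $k'=0$ is due to Asai, Kaneko and Ninomiya \cite{AKN}. Integrating over a small circle about $0$ gives the formula used in \cite{DJ,Raveh,CJ}:
\begin{equation}\label{integral}
F(\zeta)=\frac1{2\pi i}\oint\Phi(q)K(q,\zeta)\frac{dq}q .
\end{equation}
Let $T(w)=\sum_{n\ge0}p(D-n)w^{-n}$, which is a truncation of $\Phi(w)$. For $k'\ge4$ the form $f_n$ is an absolutely convergent Poincar\'e series, so \eqref{expansion} becomes
\begin{equation}\label{poincare}
g_{k,m}(z)\Delta(z)^{-\ell}=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(cz+d)^{-k'}T(e(\gamma z)),
\end{equation}
where $(c,d)$ is the bottom row of $\gamma$.

\subsection{Coloured Partitions}
Put
\[M=\max_np(n)r^{n-D},\qquad\Omega=M/|\Phi(-r_0)| ,\]
so that $p(D-n)\le Mr^n$ for all $n\in\mathbb Z$.

\begin{lemma}\label{poisson}
If $\ell\ge3$, then $\Omega\le0.681\,e^{Lx}/\sqrt\ell$.
\end{lemma}
\begin{proof}
Let $y=24r\ell\ge1$. The series $e^{\ell(\Psi(rX)-\Psi(r))}$ is the product of $e^{y(X-1)}$ and a series in $X$ whose coefficients are nonnegative and sum to $1$. Hence $M/\Phi(r)\le\max_ne^{-y}y^n/n!$, and this maximum is attained at some $n\ge1$. Maximizing over $y$ gives
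\[\sqrt y\,e^{-y}y^n/n!\le\big((n+\tfrac12)/e\big)^{n+1/2}/n! .\]
The right side decreases with $n$, by the concavity of the logarithm, and it is below $0.41$ at $n=1$. Now apply \eqref{balance}.
\end{proof}

\begin{lemma}\label{alternating}
Let $\ell\ge1$ and $-1<w<0$. The sum of $p(D-n)w^{-n}$ over any interval of integers $n$ is bounded in absolute value by the largest absolute value of one of its terms.
\end{lemma}
\begin{proof}
Bringmann, Kane, Rolen and Tripp \cite[Corollary~1.4]{BKRT} proved that, for any number of colours that is at least $3$, one has $p(n)^2\ge p(n-1)p(n+1)$ for all $n\ge1$. So the sequence $a_n=p(D-n)|w|^{-n}$ is unimodal. In
\[\sum(-1)^na_n=\int_0^{\max a_n}\sum_{n:\,a_n>y}(-1)^n\,dy,\]
the inner sum runs over an interval, and is therefore $0$ or $\pm1$.
\end{proof}

\subsection{The Miller Basis on the Arc}
For $z$ in the upper half-plane let
\[w_1=e(z),\qquad w_2=e\Big(\frac{-1}z\Big),\qquad w_3=e\Big(\frac{-1}{z+1}\Big),\qquad w_4=e\Big(\frac{-1}{z-1}\Big).\]
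If $z=e^{i\theta}\in\cA$, then $w_2=\overline{w_1}$, $w_3=-e^{-\pi\tan(\theta/2)}$ and $w_4=-e^{-\pi\cot(\theta/2)}$. Let $\chi=1$ if $|w_3|\le r$ and $\chi=0$ otherwise, and define the remainder
\[R(z)=g_{k,m}(z)\Delta(z)^{-\ell}-\Phi(w_1)-z^{-k'}\Phi(w_2)-\chi\,(z+1)^{-k'}\Phi(w_3).\]
The subtracted terms correspond to the three residues in \cite{DJ,Raveh}. Put $u=\frac{2\pi}3-\theta$ and
\[s=\frac{ku}2-\pi m(1+2\cos\theta),\qquad Q=\frac{e^{\pi m(2\sin\theta-\tan(\theta/2))}}{(2\cos(\theta/2))^k},\qquad W=\Big|\frac{\Phi(-r_0)}{\Phi(w_1)}\Big| .\]
At $\rho$ we have $s=0$ and $Q=W=\chi=1$. At $i$ we have $s=\pi(D+\frac a3+\frac b2)$. The function
\[G(\theta)=(-1)^{m+a}e^{ik\theta/2}e^{2\pi m\sin\theta}g_{k,m}(e^{i\theta})\]
is real. Since $\Delta(z)^\ell(cz+d)^{-k'}\Phi(e(\gamma z))=(cz+d)^{-k}e(m\gamma z)$, we obtain
\begin{equation}\label{G}
\Big|G(\theta)-2\cos\Big(s-\frac{\pi a}3\Big)-(-1)^a\chi Q\Big|=\frac{|R(z)|}M\,\Omega W .
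\end{equation}

\section{A Criterion for All Weights}\label{keysection}
\subsection{Bounds for $E_6/E_4$}
When $k'=0$, the function $K(q,0)$ equals $H=E_6/E_4$. Write
\[H(q)=\frac3{1+q/r_0}+\sum_{n\ge0}h_nq^n,\qquad h_0=-2,\quad h_1=\frac3{r_0}-744=-51.706\ldots.\]
The only zero of $E_4$ in $|q|<e^{-\pi/\sqrt3}$ is $-r_0$, and $q\,dE_4/dq=-E_6/3$ there by Ramanujan's identity. So the series converges in this disc.

\begin{lemma}\label{H}
\begin{enumerate}
\item[(i)] We have $\sum_{n\ge2}|h_n|r^n<0.02$.
\item[(ii)] For $0.013\le t\le r$ and real $\varphi$,
\[|H(te^{i\varphi})|\le|H(r)|\,(t/r)^{1/2}e^{0.4(1-\cos\varphi)} .\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $E_4=\sum e_nq^n=(1+q/r_0)U(q)$, with $U=\sum U_nq^n$. Then $U_0=1$ and $U_n=\sum_{i\ge1}(-1)^{i-1}r_0^ie_{n+i}$. Hence $0<U_n<r_0e_{n+1}$, and so $\sum n^2U_nr^n<0.171$.

(i) Let $\|\sum c_nq^n\|=\sum|c_n|r^n$ for Laurent series on $|q|=r$. This norm is submultiplicative, so $\|1/E_4\|\le\big((r/r_0-1)(1-0.171)\big)^{-1}<0.49$. Next,
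\[E_4\sum_{n\ge2}h_nq^n=\sum_{n\ge2}Z_nq^n,\qquad Z_n=-504\sigma_5(n)+2e_n-h_1e_{n-1}-3U_n .\]
We find $Z_2=11.1\ldots$ and $Z_3=1923.\ldots$. For $n\ge4$ we have $0<2e_n-h_1e_{n-1}-3U_n<1008n^5$, so $|Z_n|\le504\sigma_5(n)$. Thus $\sum|Z_n|r^n<0.04$, which proves (i).

(ii) Let $r_1=e^{-2\pi}$ and write $E_6=(1-q/r_1)V(q)$. The coefficients of $V$ are $V_n=504\sum_{i\ge1}\sigma_5(n+i)r_1^i>0$. Since $V_0=1$, $V_1=31.49\ldots$ and $V(r)=1.5327\ldots$, we have $1+31.4t\le V(t)\le1+35.3t$. Also $U(t)>1.1$, because $U_1=9.23\ldots$. With $q=te^{i\varphi}$ and $y=1-\cos\varphi\in[0,2]$, we get
\begin{align*}
\Big|\frac{1-q/r_1}{1-t/r_1}\Big|^2&=1+\frac{2r_1ty}{(t-r_1)^2}\le e^{0.4y},\\
\Big|\frac{V(q)}{V(t)}\Big|^2&\le1-\frac{2V_1ty}{V(t)^2}\le1-0.38y\le1-\frac{2r_0ty}{(t+r_0)^2}=\Big|\frac{1+q/r_0}{1+t/r_0}\Big|^2,\\
\frac{|U(q)|}{U(t)}&\ge1-\frac{0.171}{1.1}\,y\ge e^{-0.2y}.
\end{align*}
Hence $|H(q)|\le|H(t)|e^{0.4y}$. Finally $tV'/V\ge1-1/V$, and $tE_4'/E_4$ increases with $t$, so
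\[t\frac d{dt}\log|H(t)|=\frac t{t-r_1}+\frac{tV'(t)}{V(t)}-\frac{tE_4'(t)}{E_4(t)}\ge1.14+0.28-0.92=\frac12 .\qedhere\]
\end{proof}

\subsection{Decay Along the Arc}
\begin{lemma}\label{decay}
Suppose that $4\pi m<k$ and $D\ge1$. Then $s$ increases and $W$ decreases with $u$, and
\[u\le\frac{2s}{12D+k'},\qquad Q\le e^{-s\tan(\theta/2)},\qquad -\log W\ge\frac{12Ds}{12D+k'}\tan\Big(\frac\pi6-\frac u2\Big).\]
\end{lemma}
\begin{proof}
We have $ds/du=k/2-2\pi m\sin\theta>0$, and $s$ is a concave function of $u\in[0,\frac\pi6]$. Comparing $s$ with its chord gives the first inequality. The second follows by integrating
\[-\frac{d\log Q}{du}=\frac{ds}{du}\tan\frac\theta2+\pi m\Big(2-\frac1{1+\cos\theta}\Big)\ge\frac{ds}{du}\tan\frac\theta2 .\]

The transformation law of $E_2$ gives $\Im(zE_2(z))=3/\pi$ on $\cA$. Using this, we compute
\begin{equation}\label{derivative}
\frac d{du}\Big(-\log W+i\big(s-\tfrac12k'u\big)\Big)=2\pi D(-\bar z)+2\pi\ell\,\overline{z\Psi_1(w_1)} .
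\end{equation}
The argument of $z\Psi_1(w_1)$ is $\theta+2\pi\cos\theta+\operatorname{Arg}(\Psi_1(w_1)/w_1)$, which equals $\frac\pi2$ at $i$ and $-\frac\pi3$ at $\rho$. Its derivative in $\theta$ is $1-2\pi\Im(z\Psi_2/\Psi_1)$. This is negative, because $|\Psi_2/\Psi_1-1|<0.02$ for $|q|\le r_0$. So the last term of \eqref{derivative} has argument in $[-\frac\pi2,\frac\pi3]$. Since $-\bar z=e^{i(\pi/3+u)}$, the real part of \eqref{derivative} is nonnegative, and $W$ decreases. Moreover the integral of $-\bar z$ over $[0,u]$ has argument $\frac\pi3+\frac u2$. Hence the integral of \eqref{derivative} has argument in $[-\frac\pi2,\frac\pi3+\frac u2]$, which gives
\[-\log W\ge\big(s-\tfrac12k'u\big)\tan\big(\tfrac\pi6-\tfrac u2\big).\]
It remains to insert the bound for $u$.
\end{proof}

\subsection{Bounds for the Remainder}
\begin{lemma}\label{remainder}
Let $\ell\ge1$ and $z\in\cA$.
\begin{enumerate}
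\item[(i)] If $k'\ge4$, then $|R(z)|\le2.71M$.
\item[(ii)] If $u\le\pi/40$, then $|R(z)|\le1.53M$ for $k'=4$, and $|R(z)|\le1.4M$ for $k'\ge6$.
\item[(iii)] If $k'=0$, then $|R(z)|\le4M$ and $R(\rho)\le0.88M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu=|w_1|/r\le r_0/r<0.2866$. Geometric series give
\begin{equation}\label{geometric}
\sum_{i=1}^2|T(w_i)-\Phi(w_i)|\le\frac{2\nu M}{1-\nu}<0.804M,\qquad |T(w)|\le\frac M{1-r/|w|}\quad(|w|>r).
\end{equation}
By Lemma~\ref{alternating},
\begin{equation}\label{third}
|T(w_3)-\chi\Phi(w_3)|\le M\min(1,|w_3|/r).
\end{equation}

(i) In \eqref{poincare}, the cosets other than those giving $w_1,\dots,w_4$ have $c^2+d^2\ge5$. For these $|cz+d|^2\ge3$, so $\Im\gamma z\le\frac13$ and $|T(e(\gamma z))|\le1.14M$. The sum of $|cz+d|^{-4}$ over these cosets is an even convex function of $\cos\theta$. It is therefore at most its value at $\rho$, which is
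\[3\zeta(2)L(2,\chi_{-3})/\zeta(4)-3-\tfrac19=0.4512\ldots.\]
So these cosets contribute at most $0.515M$. The term with $w_4$ contributes at most $M/(4(1-re^\pi))<0.385M$. Since $|z+1|\ge1$, the total is at most $(0.804+1+0.385+0.515)M$.

(ii) Now $y=\tan(\theta/2)\ge1.584$. The term with $w_3$ contributes at most
\[|z+1|^{-4}\frac{|w_3|}rM=\frac{(1+y^2)^2e^{-\pi y}}{16r}M<0.352M .\]
Also $|z-1|^2\ge2.86$ and $|T(w_4)|\le1.14M$. So $w_4$ and the remaining cosets together contribute at most $0.655M$ if $k'=4$, and at most $0.655M/2.86$ if $k'\ge6$. This proves the claim for $k'\ge6$. For $k'=4$, the contribution of $w_1$ and $w_2$ has absolute value
\[\Big|2\Re\Big(e^{2i\theta}\sum_{n\ge1}p(D+n)w_1^n\Big)\Big| .\]
The argument $2\theta+2\pi\cos\theta$ of $e^{2i\theta}w_1$ lies in $[\frac\pi3,\frac\pi2]$. So this contribution is at most $(\nu+2\nu^2/(1-\nu))M<0.517M$, and the claim follows.

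(iii) In weight $0$ we replace \eqref{poincare} by the maximum principle. The function
\[B(z)=F(j(z))-\sum_{i=1}^4T(w_i)\]
is holomorphic on the upper half-plane, and satisfies $B(-1/z)=B(z)$ and $B(-\bar z)=\overline{B(z)}$. Let $\mathcal Q$ be the ideal quadrilateral with vertices $\infty,-1,0,1$. At each vertex one $w_i$ tends to $0$ and the other three tend to the unit circle. Since $F(j(q))=T(q)+O(q)$, the function $B$ is bounded on $\mathcal Q$.

On the side $\Re z=-1$ the numbers $j$, $w_1$ and $w_3$ are real, while $|w_2|\ge e^{-\pi}$ and $|w_4|\ge e^{-\pi/2}$. The constant term of $T$ is real, so on this side
\[|\Im B|\le M\Big(\frac r{e^{-\pi}-r}+\frac r{e^{-\pi/2}-r}\Big)<0.617M .\]
The same bound holds on the other sides by symmetry. As $B$ is bounded, Lindel\"of's maximum principle extends it to $\mathcal Q$.

In the coordinate $\omega=(z-i)/(z+i)$, the function $B$ is even and $\mathcal Q$ contains the disc $|\omega|<\sqrt2-1$. Thus $B$ is a holomorphic function of $\eta=-\omega^2/(\sqrt2-1)^2$ in the unit disc, and $\cA$ is mapped into $[0,0.4185]$. The Schwarz--Pick lemma for a strip gives $|dB/d\eta|\le\frac4\pi\cdot0.617M/(1-|\eta|^2)$. Integrating, we get $|B(z)-B(\rho)|\le0.351M$ on $\cA$.

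Let $w_4^*$ be the value of $w_4$ at $\rho$. By \eqref{integral}, $F(0)-3T(-r_0)=\sum_nh_np(D-n)$. Therefore
\begin{align*}
R(z)={}&\sum_{i=1}^2\big(T(w_i)-\Phi(w_i)\big)+\big(T(w_4)-T(w_4^*)\big)+\big(T(w_3)-\chi\Phi(w_3)-p(D)\big)\\
&-p(D)+\sum_{n\ge1}h_np(D-n)+\big(B(z)-B(\rho)\big).
\end{align*}
The first two terms together are bounded by
\[M\sum_{n\ge1}\big(2\nu^n+(r/|w_4|)^n-(r/|w_4^*|)^n\big).\]
This is convex in $\theta$, and it is less than $0.804M$ at both ends of the arc. The third term is at most $M$ in absolute value by Lemma~\ref{alternating}, and $p(D)\le M$. By Lemma~\ref{H}(i) the fifth term is at most $0.802M$. Hence $|R(z)|\le(0.804+2+0.802+0.351)M<4M$.

At $\rho$ we have $R(\rho)=3\big(T(-r_0)-\Phi(-r_0)\big)+\sum_nh_np(D-n)$. Since $h_0$ and $h_1$ are negative, \eqref{third} gives $R(\rho)\le(3r_0/r+0.02)M<0.88M$.
\end{proof}

\subsection{A Key Proposition}
Assume that $4\pi m<k$ and $D\ge1$. For $1\le n\le D$, let $\theta_n$ be the point where $s=\pi(n+\frac a3)$. Let $\theta_0$ be the point where $s=0$ if $a=0$, and the point where $s=\frac\pi2$ otherwise.

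\begin{prop}\label{key}
Suppose that $D\ge3$, $4\pi m<k$ and $\Omega\le2$. If $k'=0$ and $D$ is even, suppose also that $F(0)>0$. Then $(-1)^nG(\theta_n)>0$ for $0\le n\le D$. Consequently $(k,m)$ is good, and each interval $(\theta_{n+1},\theta_n)$ contains the argument of exactly one zero.
\end{prop}
\begin{proof}
We combine \eqref{G} with Lemmas~\ref{decay} and~\ref{remainder}. Note that $12D/(12D+k')$ is at least $0.72$, and is at least $0.9$ if $k'=4$.

Let $n\ge1$. At the point where $s=\pi$ we have $u\le\pi/18$. Since $W$ decreases with $u$, we get $W(\theta_n)\le0.232$ if $k'=0$, and $W(\theta_n)\le0.349$ otherwise. So the right side of \eqref{G} is less than $1.9$. The cosine term is $2(-1)^n$ and $Q\le e^{-\pi}<0.05$, so $G(\theta_n)$ has the stated sign.

Let $n=0$ and $a\ge1$. Then $u\le\pi/40$ and $Q<0.1$, and the cosine term is $\sqrt3$. We have $W\le0.476$ if $k'=4$, and $W\le0.552$ otherwise. By Lemma~\ref{remainder}(ii) the right side of \eqref{G} is less than $1.55$, so $G(\theta_0)>0$.

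Let $n=0$ and $a=0$, so that $z=\rho$. If $k'=6$, then $G(\theta_0)\ge3-2.8>0$. If $k'=0$, then
\[G(\theta_0)=\frac{F(0)}{\Phi(-r_0)}=3+(-1)^D\,\Omega\frac{R(\rho)}M .\]
This is positive by Lemma~\ref{remainder}(iii) when $D$ is odd, and by hypothesis when $D$ is even.

The $D$ sign changes give $D$ distinct roots of $F$ in $(0,1728)$, and $F$ has degree $D$.
\end{proof}

\section{Proof of Theorems \ref{linear} and \ref{log}}\label{allweights}
\subsection{The Sign at $\rho$}
The next estimate is the only one in which we cannot afford to lose a constant factor.

\begin{prop}\label{rho}
Let $k'=0$, $D\ge4$ and $e^{Lx}\le A_0\sqrt\ell$. Then $(-1)^DF(0)>0$.
\end{prop}
\begin{proof}
Since $F(0)=3\Phi(-r_0)+R(\rho)$, it suffices to show that $|R(\rho)|<3|\Phi(-r_0)|$. If $\ell\le13$, then $x\le(1-\delta)\ell-4$ and Lemma~\ref{poisson} give $\Omega<0.62$, so Lemma~\ref{remainder}(iii) applies.

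Let $\ell\ge14$ and $t=re^{-2/\ell}>0.013$. Moving the contour in \eqref{integral} across $-r_0$, we get
\[R(\rho)=\frac1{2\pi}\int_{-\pi}^\pi\Phi(te^{i\varphi})H(te^{i\varphi})\,d\varphi .\]
Put $x^*=L^{-1}\log(A_0\sqrt\ell)$, so that $x\le x^*$ and $x^*>1.7$. Since $\Psi_2$ is increasing, Taylor's formula in $\log t$ and \eqref{balance} give
\begin{equation}\label{tilt}
\log\frac{\Phi(t)}{|\Phi(-r_0)|}\le\Big(L-\frac2\ell\Big)x+\frac{2v}\ell\le Lx^*-\frac{2.6}\ell .
\end{equation}

Let $y=1-\cos\varphi$. The second derivative of a Chebyshev polynomial on $[-1,1]$ is largest at $1$, so $1-\cos n\varphi\ge n^2y-\frac16n^2(n^2-1)y^2$. We have $\frac16(\Psi_4-\Psi_2)\le0.0451\Psi_2$ on $(0,r]$, and $\ell\Psi_2(t)\ge v\ell-2\Psi_3(r)\ge v\ell-0.864$. With $N=v(\ell-3.2)>4.28$, it follows that
\[0.4y+\log\Big|\frac{\Phi(te^{i\varphi})}{\Phi(t)}\Big|\le0.4y-(v\ell-0.864)(y-0.0451y^2)\le-N\eta,\]
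where $\eta=y-0.05y^2$. For $0\le\varphi\le\frac\pi2$, convexity in $y\in[0,1]$ gives
\[d\varphi\le\frac{d\eta}{\sqrt{2\eta}\,(1-0.1y)\sqrt{1-y/2}}\le(1+0.61\eta)\frac{d\eta}{\sqrt{2\eta}} .\]
For $\frac\pi2\le\varphi\le\pi$ we have $\eta\ge0.95$. Hence
\[\frac1\pi\int_0^\pi e^{-N\eta}d\varphi\le\frac{1+0.305/N}{\sqrt{2\pi N}}+\frac12e^{-0.95N}\le\frac{1+0.51/N}{\sqrt{2\pi N}} .\]
Combine this with \eqref{tilt}, Lemma~\ref{H}(ii) and the identity $A_0|H(r)|=3\sqrt{2\pi v}$. For $\ell\ge14$ we obtain
\[\frac{|R(\rho)|}{3|\Phi(-r_0)|}\le e^{-3.6/\ell}\sqrt{\frac\ell{\ell-3.2}}\Big(1+\frac{0.51}N\Big)\le\exp\Big(\frac{-3.6+1.82+1.67}\ell\Big)<1.\qedhere\]
\end{proof}

\subsection{Small Degrees}
\begin{lemma}\label{small}
If $D\le2$ and $\ell\le10$, then $(k,m)$ is good.
\end{lemma}
\begin{proof}
Write $\ell\Psi-\log E_{k'}=c_1q+c_2q^2+\cdots$. Then
\[c_1=24\ell-240a+504b\in[-480,744],\qquad c_2=36\ell+26640a+143640b\le197280 .\]
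There is nothing to prove if $D=0$. If $D=1$, the root of $F$ is $744-c_1\in[0,1728]$. If $D=2$, then
\[F(744+J)=J^2+c_1J+\tfrac12c_1^2+c_2-393768 .\]
This is negative at $J=-c_1/2$. On the other hand,
\[F(0)=\tfrac12(744-c_1)^2+c_2-117000,\qquad F(1728)=\tfrac12(984+c_1)^2+c_2+90360 .\]
Both values are positive, since $c_1\le240$ if $b=0$ and $c_2>117000$ if $b=1$.
\end{proof}

\subsection{Conclusion of the Proof}
The hypothesis of Theorem~\ref{linear} reads $x<12-16\delta=2.0759\ldots$, and that of Theorem~\ref{log} reads $e^{Lx}\le A_0\sqrt\ell$. Recall that $x=(1-\delta)\ell-D$. If $D\le2$, either hypothesis forces $\ell\le10$, and Lemma~\ref{small} applies.

Let $D\ge3$. Then $m\le0.95\ell$. This follows from $D\ge3$ when $\ell\le60$, and from either hypothesis when $\ell>60$. So $4\pi m<k$. Under the hypothesis of Theorem~\ref{log}, Lemma~\ref{poisson} gives $\Omega<1.53$. By Proposition~\ref{rho}, all the conditions of Proposition~\ref{key} hold.

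For $\ell\ge36$ we have $L^{-1}\log(A_0\sqrt\ell)>2.079$. Running through $\ell\le35$, we find that only four pairs with $D\ge3$ satisfy the hypothesis of Theorem~\ref{linear} and not that of Theorem~\ref{log}:
\[(\ell,D)=(13,3),\ (18,5),\ (21,6),\ (29,9).\]
For the last three, Lemma~\ref{poisson} gives $\Omega<1.8$. For the first, we have $p(3)=5208320$, $p(4)=417845610$ and $p(5)=27060965568$. By log-concavity $M=p(4)r$, and so $\Omega<1.98$. The degree $D$ is even only for $(21,6)$. To treat it when $k'=0$, we use
\begin{multline}\label{Hseries}
H=1-744q+159768q^2-36866976q^3+8507424792q^4\\-1963211493744q^5+453039686271072q^6-\cdots .
\end{multline}
By \eqref{integral}, $F_{252,15}(0)$ is the coefficient of $q^6$ in $e^{21\Psi}H$. This is $5835878646120>0$.

So Proposition~\ref{key} applies in every case. The zeros are separated by the points $\theta_n$, so the number of them with argument in $[\theta',\theta'']$ is $(s(\theta')-s(\theta''))/\pi+O(1)$. This proves both theorems, apart from the optimality statements, which are proved in \S\ref{consequences}.

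\section{Proof of Theorem \ref{exact}}\label{converse}
By Theorem~\ref{log} we may assume that $x\ge0$. As observed by Zilka \cite{Zilka}, a pair cannot be good if the sum \eqref{trace} is negative. For large $\ell$ we may therefore also assume that $D\ge\ell/32$. Put
\[\varepsilon=\frac{(\log\ell)^2}\ell,\qquad\Lambda=e^{L(m-m^+(k))},\qquad\lambda=(-1)^{D+b+1}\Lambda .\]
We must show, for a suitable constant $C'$ and large $\ell$, that $(k,m)$ is good when $-1+C'\varepsilon\le\lambda\le\mu_a-C'\varepsilon$, and is not good when $\lambda\le-1-C'\varepsilon$ or $\lambda\ge\mu_a+C'\varepsilon$.

\subsection{The Faber Polynomial Near $0$}
Define $t$ by $\Psi_1(t)=D/\ell$. Then $1/800<t\le r$, and $t$ is a saddle point of $\Phi$. Let $\mathcal C$ be the closed contour made of the right half of the circle $|q|=t$, the left half of the circle $|q|=r$, and two segments of the imaginary axis. The only zero of $j$ in $|q|\le r$ is the triple zero $-r_0$. So there is a constant $\zeta_0>0$ such that for $|\zeta|\le\zeta_0$, formula \eqref{integral} gives $F=S+I$, where
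\[S(\zeta)=-\frac1{2\pi i}\oint_{|q+r_0|=r_0/2}\Phi K\,\frac{dq}q,\qquad I(\zeta)=\frac1{2\pi i}\int_{\mathcal C}\Phi K\,\frac{dq}q .\]

On the right half-circle, $|\Phi(te^{i\varphi})|\le\Phi(t)e^{-24\ell t(1-\cos\varphi)}$. On the rest of $\mathcal C$ we have $|q|\ge t$ and $\Re\Psi(q)\le\Psi(r)-24r<0.01$, whereas $\Psi(t)>0.03$. So $|\Phi|\le\Phi(t)e^{-0.02\ell}$ there. Laplace's method gives, uniformly in $t$ and $\zeta$,
\begin{equation}\label{laplace}
I(\zeta)=\frac{\Phi(t)}{\sqrt{2\pi\ell\Psi_2(t)}}\big(K(t,\zeta)+O(1/\ell)\big).
\end{equation}
Moreover $\Psi_1(r)-\Psi_1(t)=x/\ell$, so by \eqref{balance}
\begin{equation}\label{saddle}
r-t\asymp x/\ell,\qquad\Phi(t)=|\Phi(-r_0)|\exp\big(Lx+O(x^2/\ell)\big).
\end{equation}

To evaluate $S$, let $E_*=E_6(-r_0)$ and $\kappa=(2\sqrt3/\pi-\delta)\ell$, and substitute
\[q=-r_0e^{-\xi/\kappa},\qquad\zeta=\zeta(Y)=64E_*Y/\kappa^3 .\]
At $q=-r_0$ we have $E_2=2\sqrt3/\pi$, $q\,dE_4/dq=-E_*/3$ and $\Delta=-E_*^2/1728$. Hence on a fixed circle about $\xi=0$ the functions $\Phi$, $E_4$ and $j$ equal
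\[\Phi(-r_0)e^\xi,\qquad \frac{E_*\xi}{3\kappa},\qquad -\frac{64E_*\xi^3}{\kappa^3},\]
up to factors $1+O((1+x)/\ell)$. On a large circle, $\frac{a!}{2\pi i}\oint e^\xi\xi^{2-a}(\xi^3+Y)^{-1}d\xi=\cE_a(Y)$. Therefore, uniformly for $Y$ in any bounded subset of $\mathbb C$,
\begin{equation}\label{S}
S(\zeta(Y))=S_0\Big(\cE_a(Y)+O\Big(\frac{1+x}\ell\Big)\Big),\qquad S_0=\frac{3(3\kappa)^a\,\Phi(-r_0)}{a!\,E_*^{a+b}} .
\end{equation}
The sign of $S_0$ is $(-1)^D$.

If $\Lambda$ is bounded, then $x=O(\log\ell)$. We have $K(r,0)=E_4(r)^{-1-a}E_6(r)^{1-b}$ and $E_6(r)<0$. So \eqref{laplace}--\eqref{S} and the definition of $m^+(k)$ give
\begin{equation}\label{local}
F(\zeta(Y))/S_0=\cE_a(Y)+\lambda+O(\varepsilon)\qquad\text{for bounded $\Lambda$ and $Y$.}
\end{equation}

Summing over cube roots of unity, we find
\[\cE_a(y^3)=\frac{a!}{3y^a}\Big(2e^{y/2}\cos\Big(\frac{\sqrt3}2y-\frac{\pi a}3\Big)+(-1)^ae^{-y}\Big).\]
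This formula gives the values of $\mu_a$ in the introduction. It also shows that, for $n\ge2$, the number $(-1)^n\cE_a(Y_n)$ exceeds $25$, $5.4$ and $1.7$ for $a=0,1,2$ respectively. Thus
\begin{equation}\label{extrema}
(-1)^n\cE_a(Y_n)>\max(1,\mu_a)+\tfrac12\qquad(n\ge2).
\end{equation}

\subsection{Below the Threshold}
Suppose that $-1+C'\varepsilon\le\lambda\le\mu_a-C'\varepsilon$. Then $\Lambda$ is bounded and $4\pi m<k$. Lemma~\ref{decay} gives $u\ll s/\ell$ and $W\le e^{-0.19s}$. We claim that the right side of \eqref{G} is $O(s^ae^{-0.19s})$.

If $z\in\cA$ lies in a small fixed neighbourhood of $\rho$ and $z\ne\rho$, then $S(j(z))$ is the sum $\sum_{i\le3}\Phi(w_i)/E_{k'}(w_i)$ of three residues. Hence $R(z)=E_{k'}(z)I(j(z))$. By \eqref{laplace} and \eqref{saddle}, $|R(z)|\ll u^a\ell^a|\Phi(-r_0)|$, which proves the claim there. Outside this neighbourhood $s\gg\ell$. There we use $|R|\le4M$ and the bound $\Omega\ll\ell^a$ from Lemma~\ref{poisson}.

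It follows that there is an absolute constant $n_0\ge2$ with $(-1)^nG(\theta_n)>0$ for $n_0\le n\le D$. So $F$ has at least $D-n_0$ roots between $j(e^{i\theta_{n_0}})$ and $1728$.

At $\rho$ we have $ds/du\sim\pi\sqrt3\kappa$. For fixed $n\ge1$ this gives $j(e^{i\theta_n})=\zeta(Y_n+o(1))$. Choose $Y^*\in(0,Y_2)$ with $\cE_a(Y^*)=-\mu_a$. If $C'$ is large enough, \eqref{local} and \eqref{extrema} show that $F$ alternates in sign at the points
\[0,\quad\zeta(Y^*),\quad j(e^{i\theta_2}),\quad\dots,\quad j(e^{i\theta_{n_0}}).\]
This supplies the remaining $n_0$ roots, and proves (i).

\subsection{Above the Threshold}
\begin{prop}\label{bounded}
The quantity $\Lambda$ is bounded on the set of good pairs with $m<\ell$.
\end{prop}
\begin{proof}
Otherwise there is a sequence of good pairs with $\ell\to\infty$ and $\Lambda\to\infty$. Passing to a subsequence, we may assume that $t\to t_\infty\in[1/800,r]$. Let $x_1,\dots,x_D\in[0,1728]$ be the roots of $F$.

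\emph{Case I: $t_\infty=r$.} Then $x=o(\ell)$. Put $\Lambda'=|I(0)/S_0|$. By \eqref{laplace} and \eqref{saddle}, we have $\Lambda'\asymp\Lambda$ if $x\le\sqrt\ell$, and $\log\Lambda'\gg\sqrt\ell$ otherwise. So $\Lambda'\to\infty$ and $F(0)\sim I(0)$. Cauchy's estimates, applied to \eqref{laplace} and \eqref{S}, give
\[I'(0),\,I''(0)\ll|I(0)|,\qquad|S'(0)|\asymp\ell^3|S_0|,\qquad|S''(0)|\asymp\ell^6|S_0| .\]
Let $X=\ell^3/\Lambda'$. Then
\[\frac D{1728}\le\sum_i\frac1{x_i}=\Big|\frac{F'(0)}{F(0)}\Big|\ll X+1,\]
so $X\to\infty$. It follows that $|F''(0)/F(0)|\gg\ell^6/\Lambda'=\Lambda'X^2$. But the roots are positive, so $|F''(0)/F(0)|\le(\sum1/x_i)^2\ll X^2$. This contradicts $\Lambda'\to\infty$.

\emph{Case II: $t_\infty<r$.} Call a quantity negligible if it is $O(e^{-c\ell}\Phi(t))$ for some $c>0$. We have $|\Phi(-r_0)|=e^{\ell f(t)}\Phi(t)$ and $f(t_\infty)<0$. So $\Phi$ is negligible on a small fixed circle about $-r_0$, and $S$ is negligible on a fixed disc $|\zeta|\le2\zeta_1$. In particular $|F(-2\zeta_1)|\ll\Phi(t)$. For $|\zeta|\le\zeta_1$, the location of the roots gives
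\[|F(\zeta)|\le\Big(\frac{1728+\zeta_1}{1728+2\zeta_1}\Big)^D|F(-2\zeta_1)| .\]
Hence $F$ and $I$ are negligible on this smaller disc, and so are $I(0)$ and $I'(0)$. By \eqref{laplace} we must have $K(t_\infty,0)=0$. This means that $b=0$ and $t_\infty=e^{-2\pi}$, and so $m/\ell\to3/\pi$.

Near $q=e^{-2\pi}$ the function $\psi=E_6/E_4^{3/2}$ is a local coordinate. It satisfies $\psi^2=1-1728/j$ and $K(q,0)=E_4^{1/2-a}\psi$. Integrating over a short arc of $|q|=t$, of fixed angle and centred at $t$, define
\[\langle h\rangle=\int h\,\Phi E_4^{1/2-a}\frac{dq}q\bigg/\int\Phi E_4^{1/2-a}\frac{dq}q .\]
The denominator has size $\Phi(t)/\sqrt\ell$. The numbers $I(0)$ and $I(0)-1728I'(0)$ are negligible, and so is the contribution to them from the rest of $\mathcal C$. Thus $\langle\psi\rangle$ and $\langle\psi^3\rangle$ are exponentially small. The same is then true of
\begin{equation}\label{cumulant}
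\langle\psi^3\rangle-3\langle\psi^2\rangle\langle\psi\rangle+2\langle\psi\rangle^3 .
\end{equation}

The expression \eqref{cumulant} does not change if $\psi$ is replaced by $\omega=\psi-\psi(t)$. Regard $\phi=\ell^{-1}\log\Phi$ as a function of $\psi$, and let $\phi_n$ be its $n$th derivative at $\psi(t)$. Then $\phi_1=0$ and $\phi_2\asymp1$. Put $\sigma=-1/(\ell\phi_2)$, and let $A$ be the logarithmic derivative at $\psi(t)$ of the amplitude $E_4^{1/2-a}\,d\log q/d\psi$. Laplace's method gives
\begin{gather*}
\langle\omega\rangle=A\sigma+\tfrac12\ell\phi_3\sigma^2+O(\ell^{-2}),\qquad\langle\omega^2\rangle=\sigma+O(\ell^{-2}),\\
\langle\omega^3\rangle=3A\sigma^2+\tfrac52\ell\phi_3\sigma^3+O(\ell^{-3}).
\end{gather*}
So \eqref{cumulant} equals $\ell\phi_3\sigma^3+O(\ell^{-3})$, and therefore $\phi_3\to0$.

On the other hand, at $\tau=iy$ the function $\phi$ converges to $\phi_\infty=-6y-\log\Delta(iy)$. The substitution $y\mapsto1/y$ changes the sign of $\psi$, so
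\[\phi_\infty(\psi)-\phi_\infty(-\psi)=12\log y-6(y-y^{-1})\sim-2(\log y)^3\qquad(y\to1).\]
Hence $\phi_3\to\phi_\infty'''(0)\ne0$, a contradiction.
\end{proof}

Now let $(k,m)$ be good, with $m<\ell$ and $\ell$ large. By Proposition~\ref{bounded} we may use \eqref{local}. The roots of $F$ are nonnegative, so $F(0)/S_0\ge0$. This gives $\lambda\ge-1-O(\varepsilon)$.

Suppose that $\lambda\ge\mu_a+C'\varepsilon$ with $C'$ large. Then $F/S_0$ is positive on $[0,\zeta(Y_2)]$. All the roots lie to the right of this interval, so $F/S_0$ decreases on it. By \eqref{local} and \eqref{extrema}, however, its value at $\zeta(Y_2)$ exceeds its value at $0$. This contradiction proves (ii).

\subsection{Consequences}\label{consequences}
For real $\gamma$ and $c\ne0$, the sequence $\gamma\ell+c\log\ell$ is dense modulo $2$. Indeed, choose $n\ge1$ with $n\gamma$ as close to $2\mathbb Z$ as we please. Along the multiples of $n$, the increments modulo $2$ are eventually small and of one sign, and their sum diverges. So for each $k'$ and each open interval $J$, there are infinitely many pairs with $\ell-m+b$ even and $m-m^+(k)\in J$.

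\begin{proof}[Optimality in Theorems~\ref{linear} and~\ref{log}]
Take $k'=0$ and $J=(\eta,2\eta)$, with $\eta>0$ arbitrarily small. By Theorem~\ref{exact}(ii), infinitely many of the resulting pairs are not good. Since $m^+(12\ell)$ is the bound in Theorem~\ref{log}, none of its coefficients can be increased, and $\alpha$ cannot be lowered.

The pair $(192,12)$ has $\ell=16=\alpha m+\beta$ and $D=4$. Here $p(1),\dots,p(4)$ are $384$, $74304$, $9658880$ and $948800160$. From \eqref{Hseries} we get
\[F_{192,12}(0)=-15499080 .\]
This monic quartic therefore has a negative root, so $\beta$ cannot be lowered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{return}]
The difference $m^-(k)-m^+(k)$ is $1.25\ldots$, $0.39\ldots$ and $-0.21\ldots$ for $a=0,1,2$ respectively. If $3\nmid k$, then $a\ne0$ and the difference is less than $1$ in absolute value. So for large $k$ and $m+1<\ell$, Theorem~\ref{exact} shows that $(k,m)$ is good whenever $(k,m+1)$ is. If $a=0$, take $J=(0.1,0.2)$. Then $m>m^+(k)+0.1$ and $m+1<m^-(k)-0.05$, and Theorem~\ref{exact} applies to both indices.
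\end{proof}

Finally, these three differences are not integers, so Theorem~\ref{exact} leaves at most one index undecided in each large weight. It leaves one only if $m^+(k)$ or $m^-(k)$ is within $C\varepsilon$ of an integer. For fixed $\eta>0$, the set of $\ell$ for which $\delta\ell+c\log\ell+c^\pm$ is within $\eta$ of an integer has upper density $O(\eta)$. If $\delta$ is irrational, this follows from equidistribution. If $\delta$ is rational, it follows by splitting $\ell$ into residue classes. So the weights with an undecided index have density zero.

\begin{thebibliography}{9}
\bibitem{AKN} T.~Asai, M.~Kaneko and H.~Ninomiya, \emph{Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Pauli \textbf{46} (1997), 93--101.
\bibitem{BKRT} K.~Bringmann, B.~Kane, L.~Rolen and Z.~Tripp, \emph{Fractional partitions and conjectures of Chern--Fu--Tang and Heim--Neuhauser}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 615--634; arXiv:2011.08874.
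\bibitem{CJ} L.~Chiriac and A.~Jorza, \emph{The variation of zeros of the Miller basis}, arXiv:2605.09731.
\bibitem{DJ} W.~Duke and P.~Jenkins, \emph{On the zeros and coefficients of certain weakly holomorphic modular forms}, Pure Appl. Math. Q. \textbf{4} (2008), 1327--1340.
\bibitem{RSD} F.~K.~C. Rankin and H.~P.~F. Swinnerton-Dyer, \emph{On the zeros of Eisenstein series}, Bull. London Math. Soc. \textbf{2} (1970), 169--170.
\bibitem{Rankin} R.~A. Rankin, \emph{The zeros of certain Poincar\'e series}, Compositio Math. \textbf{46} (1982), 255--272.
\bibitem{Raveh} R.~Raveh, \emph{On the zeros of the Miller basis of cusp forms}, arXiv:2405.01184.
\bibitem{Rudnick} Z.~Rudnick, \emph{Zeros of modular forms and Faber polynomials}, arXiv:2308.08352.
\bibitem{Zilka} A.~Zilka, \emph{Moments of the zeros of Faber polynomials of the Miller basis}, arXiv:2510.05737.
\end{thebibliography}
\end{document}
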